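# Optimal persistent control of a qubit trajectory by adaptive stroboscopic feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback can keep a qubit on a prescribed trajectory indefinitely, but the measurement that reveals errors also pulls the qubit off that trajectory. We determine the best compromise in the limit of weak decoherence, for a Markovian detector with a fixed axis, a bounded rate and imperfect efficiency. For analytic periodic trajectories we find the leading term of the smallest time-averaged infidelity over all causal controllers, including its constant. We also give a protocol that attains it at any fixed loop delay. For Ramsey oscillations the optimum is $\tfrac12(\eta\Gamma T_2)^{-1/2}$, where $\Gamma$ is the measurement-induced dephasing rate and $\eta$ the efficiency. For Rabi oscillations with decay time $T_R$ it is $a(\eta\Gamma T_R)^{-3/4}$, with $0.68<a<0.73$. By comparison, stroboscopic projective readout cannot do better than order $T_R^{-1/2}$, and measurement of constant strength leaves a nonzero error floor. All results are analytical.

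## I. Introduction

An observer who learns about a qubit faster than its environment does can undo decoherence by feedback [1]. A moving target makes this harder, because it is rarely an eigenstate of the measured observable. The controller must then decide when to look, and for how long.

Two answers have been implemented. Continuous weak measurement, analyzed by Korotkov and coworkers [2], was used by Vijay et al. to sustain Rabi oscillations [3]. Stroboscopic strong measurement [4] was used by Campagne-Ibarcq et al. to stabilize arbitrary trajectories, with average fidelities of 85% for Rabi and 76% for Ramsey oscillations [5]. Their idea of rotating the qubit to a pointer state during readout is our starting point. Weak measurement kicks synchronized with the oscillation and processed by Bayes' rule were studied by Jordan and Korotkov [6].

Later theory provides protocols [7] and analytical fidelity bounds [8] for stationary targets, numerical bounds on feedback performance [9], and optimal purification rates in the absence of external noise [10]. To our knowledge, neither the best fidelity to a moving target nor its scaling with coherence time has been determined.

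In this work we obtain both, to leading order in the noise. The optimal protocol uses short probes whose duration follows the current error probability. For Rabi oscillations it improves on the scheme of Ref. [5] by a power of the coherence time, and no controller with the same resources does better. Proofs are given in the Supplementary Material.

## II. Measurement of finite rate and efficiency

We use the standard model of dispersive readout through a fast cavity [1,11]. The conditional state $\rho$ has Bloch vector $\mathbf r$, with component $z$ along the measurement axis and transverse length $r_\perp$. It obeys

$$
\begin{aligned}
d\rho={}&-i[H,\rho]\,dt+\nu\mathcal L\rho\,dt+\tfrac12\Gamma g\,(\sigma_Z\rho\sigma_Z-\rho)\,dt\\
&+\sqrt{\eta\Gamma g/2}\,(\sigma_Z\rho+\rho\sigma_Z-2z\rho)\,dW-i\sqrt{\eta'\Gamma g/2}\,[\sigma_Z,\rho]\,dW'.
\end{aligned}\tag{1}
$$

Here $\mathcal L$ is any fixed Lindblad generator and $\nu$ sets the noise strength. The independent Wiener processes $W$ and $W'$ belong to the two quadratures of the record. We assume $\eta>0$ and a nonzero loss $\zeta=1-\eta-\eta'>0$. Homodyne detection of the informative quadrature has $\eta'=0$, and a phase-preserving amplifier has $\eta'=\eta$. We write $G=4\eta\Gamma$.

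A *controller* chooses the measurement strength $g(t)\in[0,1]$ and the Hamiltonian $H(t)$, with instantaneous pulses allowed. At time $t$ it may use the records up to $t-\tau$, where $\tau\ge0$ is the loop delay.

The target is a real-analytic unit Bloch vector $\mathbf n(t)$ of period $P$ that does not sit permanently at a pole. The infidelity of a controller is

$$
\varepsilon=\limsup_{t\to\infty}\frac1t\int_0^t\mathbb E\,\ell\,dt',\qquad \ell=\frac{1-\mathbf r\cdot\mathbf n}{2},\tag{2}
$$

and $\varepsilon_*$ is its infimum over controllers. The average includes the readout intervals. We study $\nu\to0$ with everything else fixed.

Two properties of the target matter. The first is its flip rate. For a unit vector $\mathbf e$, let

$$\gamma(\mathbf e)=\nu\,\langle-\mathbf e|\,\mathcal L(|\mathbf e\rangle\langle\mathbf e|)\,|-\mathbf e\rangle .$$

We denote by $\bar\gamma$ the period average of $\gamma(\mathbf n(t))$ and assume $\bar\gamma>0$.

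The second is the infidelity $c(t)=(1-|n_z(t)|)/2$ of the nearest pole. Parking the qubit at a pole for a fraction $d$ of each period costs at least

$$
C(d)=\min\Big\{\frac1P\int_0^P\! gc\,dt\ :\ 0\le g\le1,\ \frac1P\int_0^P\! g\,dt=d\Big\}.\tag{3}
$$

This function is convex. The minimum is attained by setting $g=1$ on finitely many *cheapest windows*, where $c$ is smallest. As $d\to0$,

$$C(d)=(K+o(1))\,d^{\,p}\tag{4}$$

with $K>0$. If the trajectory avoids the poles, then $p=1$ and $K=\min c$. Otherwise $c$ has finitely many zeros per period, and $p=2j+1$, where $2j$ is their largest order.

## III. Removing errors at a cost

This section motivates the constant in our result. The proofs do not rely on its approximations.

Suppose the qubit is probed at a pole during a fraction $d$ of the time. A small error probability $x$ then evolves roughly as $dx=\bar\gamma\,dt+\sqrt{2Gd}\,x\,dW$, and the infidelity is about $x+Kd^p$. Balancing these terms defines scales $d_0$ and $\varepsilon_0$:

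$$
\varepsilon_0=Kd_0^{\,p}=\frac{\bar\gamma}{Gd_0},\qquad\text{so that}\qquad \varepsilon_0=K^{\frac1{p+1}}\Big(\frac{\bar\gamma}{G}\Big)^{\frac p{p+1}}.\tag{5}
$$

Put $\xi=x/\varepsilon_0$ and $d=d_0w(\xi)$. The stationary distribution function of $\xi$ is $e^{-y}$, with $y=\int_\xi^\infty ds/[s^2w(s)]$. As a function of $y$, the quantity $f=1/\xi$ has derivative $w$. The least mean of $\xi+w^p$ is therefore a convex variational problem:

$$
\Lambda_p=\inf_{u\ge0}\int_0^\infty e^{-y}\Big[\frac1{f(y)}+u(y)^p\Big]dy,\qquad f(y)=\int_0^yu .\tag{6}
$$

In Sec. S1 we prove

$$\Lambda_1=2,\qquad 4.809<\Lambda_3<5.128 .\tag{7}$$

## IV. Optimal stabilization of a trajectory

**Theorem 1.** *Under the assumptions of Sec. II, for every fixed delay $\tau\ge0$,*

$$
\varepsilon_*=\big(\Lambda_p+o(1)\big)\,K^{\frac1{p+1}}\Big(\frac{\bar\gamma}{4\eta\Gamma}\Big)^{\frac p{p+1}}\qquad(\nu\to0).\tag{8}
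$$

The protocol that attains Eq. (8) runs in rounds of $J$ periods. Only the first $J'=J-\lceil\tau/P\rceil$ periods of a round contain probes.

1. At the start of a round, rotate the conditional Bloch vector onto the target direction and set $x=(1-|\mathbf r|)/2$.
2. Choose the duty cycle $d=(J/J')\,d_0\,w_L(x/\varepsilon_0)$. The function $w_L$, given in Eq. (S9), is the policy obtained from Eq. (6) with modified tails.
3. In each of the first $J'$ periods, park the qubit at the nearest pole during the cheapest windows of total length $dP$, and measure there with $g=1$.
4. At all other times, set $g=0$ and drive the qubit along the target.

Every action within a round is fixed at its start, and the last probe ends at least $\tau$ before the next round. The protocol therefore respects the delay.

### A. Ramsey oscillations

On the equator $c=1/2$, so $p=1$ and $K=1/2$. For relaxation and dephasing, $\bar\gamma=1/(2T_2)$. Hence

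$$\varepsilon_*^{\rm Ramsey}=\frac{1+o(1)}{2\sqrt{\eta\Gamma T_2}}.\tag{9}$$

The policy has a threshold: the qubit is left alone until its error probability exceeds $\varepsilon_0$. Similar rules are known in classical change detection with costly observations [12]. Theorem 1 shows that measuring away from the poles, which has no classical counterpart, gains nothing at leading order.

### B. Rabi oscillations

For $\mathbf n=(\sin\omega_Rt,0,\cos\omega_Rt)$, the cheapest windows are centered on the two pole crossings, and

$$C(d)=\frac d2-\frac1\pi\sin\frac{\pi d}2=\frac{\pi^2}{48}d^3+O(d^5).$$

The flip rate is $\bar\gamma=1/(2T_R)$, where $T_R^{-1}=(T_1^{-1}+T_2^{-1})/2$. Therefore

$$
\varepsilon_*^{\rm Rabi}=\frac{a+o(1)}{(\eta\Gamma T_R)^{3/4}},\qquad a=\frac{\Lambda_3}{8^{3/4}}\Big(\frac{\pi^2}{48}\Big)^{1/4}\in(0.68,\,0.73).\tag{10}
$$

The leading term depends on neither the Rabi frequency nor the delay. Since the parking cost is cubic, many short probes are much cheaper than one long readout carrying the same information. The next result shows that neither established method can match Eq. (10), whatever signal processing and pulses it uses.

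**Theorem 2.** *Under the assumptions of Sec. II, and even with $\tau=0$:*

*(a) If $g$ is constant in time, with a value that may depend on $\nu$, then $\liminf_{\nu\to0}\varepsilon>0$.*

*(b) If $g\in\{0,1\}$ and every readout lasts at least a fixed time $t_{\min}>0$, then $\liminf_{\nu\to0}\varepsilon/\sqrt\nu>0$.*

Part (b) covers the stroboscopic scheme of Refs. [4,5], with any spacing between readouts. Table I summarizes the comparison.

**Table I.** Infidelity of persistent Rabi oscillations as $T_R\to\infty$.

| Measurement scheme | Infidelity |
|---|---|
| Constant strength [2,3] | bounded away from zero |
| Stroboscopic projective readout [4,5] | at least $\text{const}\times T_R^{-1/2}$ |
| Adaptive short probes | $(a+o(1))(\eta\Gamma T_R)^{-3/4}$, which is optimal |

For scale, the device of Ref. [5] has cavity linewidth $\kappa=2\pi\times1.83$ MHz, $\bar n=1.4$ photons and phase shift $\theta\approx40^\circ$. This gives $\Gamma=2\kappa\bar n\sin^2\theta\approx13\ \mu\text{s}^{-1}$, with $\eta\approx0.67/2$. For $T_2=11.5\ \mu$s and $T_R=15.5\ \mu$s, the leading terms of Eqs. (9) and (10) are 7% and 3%. The reported infidelities were 24% and 15%. Our two figures are not predictions for that device, where cavity response, pulse length and delay are all significant.

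## V. Conclusion

Continuous feedback pays for undetected backaction along the whole trajectory. Projective stroboscopic feedback avoids that cost but gathers its information in expensive long readouts. The optimum combines measurement at the poles with gradual accumulation of evidence. Its exponent is set by geometry: $1/2$ for a trajectory that avoids the poles, $3/4$ for one that crosses them, and higher for one that lingers there.

These results are asymptotic and concern model (1). A real device follows that model only if the probe windows, of order $d_0P$, are long compared with the cavity response and the control pulses. This favors slow trajectories and fast cavities. Engineered dissipation and steerable measurement axes [13] are additional resources, to which our lower bound does not apply. Finding the optimum with cavity memory included remains open.

## Supplementary Material

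The lower bound uses the occupation-measure method of stochastic control [14]. The sign of the loss term in Eq. (S2) also underlies the determinant bounds of Ref. [10]. Classical learning with a convex cost of information was studied in Ref. [15].

### S1. The variational problem

**Proof of Eq. (7).** For $p=1$ we have $\int e^{-y}u=\int e^{-y}f$ and $f+1/f\ge2$. The choice $f=\min(1,\sqrt{y/b})$ approaches this bound as $b\to0$.

For $p=3$, let $I=\int_0^\infty e^{-y}y^{-3/4}dy=3.6256\ldots$, the value of Euler's gamma function at $1/4$. The choice $f=(2\sqrt2/3)y^{3/4}$ gives $\Lambda_3\le\sqrt2\,I<5.128$.

For the lower bound, take $\mu(y)=\frac32y^{-1/2}$. We have

$$u^3\ge\mu u-2(\mu/3)^{3/2},\qquad \int e^{-y}\mu u=\int e^{-y}(\mu-\mu')f,\qquad \frac1f+(\mu-\mu')f\ge2\sqrt{\mu-\mu'},$$

where the identity follows from Tonelli's theorem. Together these give

$$\Lambda_3\ge\int_0^\infty e^{-y}y^{-3/4}\big(\sqrt{6y+3}-2^{-1/2}\big)dy .$$

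The function $\sqrt{6y+3}$ has positive third derivative. On $y\ge0$ it therefore lies above the quadratic that meets it at $0$ and is tangent to it at $5/4$. The density $e^{-y}y^{-3/4}/I$ has the same first two moments as masses $4/5$ and $1/5$ at those two points. Hence

$$\Lambda_3\ge I\big(\tfrac45\sqrt3+\tfrac15\sqrt{10.5}-2^{-1/2}\big)>4.809.\qquad\square$$

**Lemma 1.** *Let $p>1$, and let $\xi,U\ge0$ be random variables with $\mathbb E[\xi+U^p]<\infty$. Suppose that*

$$\mathbb E\int_\xi^\infty h\ \le\ \mathbb E[U\xi^2h(\xi)]$$

*for every smooth $h\ge0$ with compact support in $(0,\infty)$. Then $\mathbb E[\xi+U^p]\ge\Lambda_p$.*

*Proof.* Let $\Phi$ and $Q$ be the distribution and quantile functions of $\xi$, and put $\bar u(\xi)=\mathbb E[U|\xi]$. The hypothesis says that $\Phi(s)\,ds\le s^2\bar u(s)\,d\Phi(s)$ as measures on $(0,\infty)$. Since $\Phi(Q(b))\ge b$,

$$
\frac1{Q(e^{-y})}=\int_{s>Q(e^{-y})}\frac{ds}{s^2}\le\int_{s>Q(e^{-y})}\frac{\bar u}{\Phi}\,d\Phi\le\int_{e^{-y}}^1\bar u(Q(b))\,\frac{db}b .
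$$

The right side is $f(y)$ for $u(y)=\bar u(Q(e^{-y}))$. Thus $\mathbb E\xi\ge\int e^{-y}/f$. Jensen's inequality gives $\mathbb EU^p\ge\int e^{-y}u^p$. $\square$

**Lemma 2.** *For $p\ge1$ and $\delta>0$, there are a nonincreasing $\psi\in C^1(0,\infty)$ with $0\le\psi\le\Lambda_p+2\delta$, and a locally bounded $w\ge0$ on $(0,\infty)$, such that*

$$\xi+w^p+\psi+w\,\xi^2\psi'\le\Lambda_p+2\delta\qquad(\xi>0).\tag{S1}$$

*Proof.* For $p=1$, take $\psi=(1+\delta)(2-\xi)$ and $w=0$ on $\xi\le1$. On $\xi>1$, take $\psi=(1+\delta)/\xi$ and $w=\xi/\delta$.

For $p>1$, the functional (6) is finite at $f=y^\alpha$ when $1-1/p<\alpha<1$. A minimizing sequence has a weakly convergent subsequence in $L^p(e^{-y}dy)$, along which $f$ converges pointwise. Fatou's lemma and weak lower semicontinuity of the norm give a minimizer. It has $f>0$ on $(0,\infty)$ and satisfies

$$p\,u(y)^{p-1}=\int_0^\infty e^{-s}f(y+s)^{-2}ds .$$

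Indeed, nonnegative compactly supported variations give "$\ge$". Then $u$ is locally bounded away from zero, so variations of both signs are allowed and equality follows.

It follows that $u$ is continuous, positive and decreasing. Also $f$ is unbounded, since a bounded $f$ would force $u$ to stay above a positive constant. The function $q=1/f+u^p$ is decreasing. Define

$$\Psi(y)=\Lambda_p-\int_0^\infty e^{-s}q(y+s)\,ds .$$

This function increases from $\Psi(0)=0$, stays below $\Lambda_p$, and obeys $\Psi'=\Psi-\Lambda_p+q$. Set $\xi=1/f(y)$, $\psi(\xi)=\Psi(y)$ and $w(\xi)=u(y)$. Then $\Psi'=-w\xi^2\psi'$, so the left side of (S1) equals $\Lambda_p$. $\square$

### S2. Inequalities obeyed by every controller

Let $S=1-|\mathbf r|^2$. Unitary control leaves $S$ unchanged, and Itô's formula applied to Eq. (1) gives

$$
dS=\Big\{N+2\Gamma g\big[\zeta r_\perp^2-\eta S(1-z^2)\big]\Big\}dt-\sqrt{2Gg}\,zS\,dW,\tag{S2}
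$$

with $N=-4\nu\,{\rm Tr}(\rho\mathcal L\rho)$. The quantity $N$ is $\nu$ times a fixed polynomial in $\mathbf r$, and it equals $4\gamma(\mathbf r)\ge0$ on the unit sphere. Since $1-|\mathbf r|\le S$ and $|\mathbf r-\mathbf n|^2\le4\ell$,

$$N\ge-O(\nu)S,\qquad |N-4\gamma(\mathbf n)|=O(\nu\sqrt\ell).\tag{S3}$$

Write $\langle\cdot\rangle$ for the average over records and over the first $M$ periods, and put $D=\langle g\rangle$. For each $\nu$ and each controller, we take $M$ so large that $\langle\ell\rangle\le\varepsilon+\nu^2$ and all time-boundary terms below are $O(\nu^2)$.

Apply Itô's formula to $\ln(S+s)$ with $s>0$. Using $(1-z^2)/2+z^2\le1$, and then (S3), we obtain

$$
\Big\langle\frac{N+2\Gamma\zeta gr_\perp^2}{S+s}\Big\rangle\le GD+O(\nu^2),\qquad \Big\langle\frac{gr_\perp^2}{S+s}\Big\rangle=O(D+\nu).\tag{S4}
$$

The constants do not depend on $s$ or on the controller. The second bound uses $\zeta>0$. It says that a nearly pure qubit is mostly measured near a pole.

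Next, with $\hat{\mathbf r}=\mathbf r/|\mathbf r|$,

$$\ell=\frac{1-|\mathbf r|}2+|\mathbf r|\frac{|\hat{\mathbf r}-\mathbf n|^2}4\ \ge\ \frac S4+|\mathbf r|\frac{|\hat{\mathbf r}-\mathbf n|^2}4 .$$

The distance from $\mathbf n$ to the nearest pole is $2\sqrt c$. When $S\le1/2$, the distance from $\hat{\mathbf r}$ to the nearest pole is at most $2r_\perp$. For $0<\delta<1$ it follows that

$$\tfrac14|\hat{\mathbf r}-\mathbf n|^2\ge(\sqrt c-r_\perp)_+^2\ge(1-\delta)c-r_\perp^2/\delta .$$

For $0<b\le1/2$, put $g_b=g\,\mathbf 1_{S\le b}$. Combining the last two displays with (S4) gives

$$
\langle S/4\rangle+(1-b)(1-\delta)\langle g_bc\rangle\le\langle\ell\rangle+O\big((b+s)(D+\nu)/\delta\big).\tag{S5}
$$

Finally, Markov's inequality gives

$$D-\langle g_b\rangle\le4\langle\ell\rangle/b.\tag{S6}$$

### S3. Lower bound in Theorem 1

Consider a sequence $\nu\to0$ and controllers for which $\langle\ell\rangle/\varepsilon_0\to\lambda<\infty$. We must show $\lambda\ge\Lambda_p$. Take $s=\varepsilon_0$, and recall that $\nu$ is of order $\varepsilon_0d_0$.

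*Step 1: total measurement time.* Take $\delta=1/2$ and $b=\beta\varepsilon_0/d_0$, with $\beta$ small and fixed. By Eqs. (3) and (4), $\langle g_bc\rangle\ge C(\langle g_b\rangle)\ge K'\langle g_b\rangle^p$ for some $K'>0$. For $X=D/d_0$, Eqs. (S5) and (S6) yield

$$\big(X-O(1/\beta)\big)_+^p=O\big(1+(\beta+d_0)X\big).$$

For small enough $\beta$ this forces $X=O(1)$, for every $p\ge1$. Thus $D=O(d_0)$.

*Step 2: the cost.* Now take $b=\varepsilon_0/\sqrt{d_0}$ and $\delta=d_0^{1/4}$. The error in (S5) is then $o(\varepsilon_0)$. Define

$$\xi_t=\frac{S_t}{4\varepsilon_0},\qquad U_k=\frac1{Pd_0}\int_{kP}^{(k+1)P}g_b\,dt .$$

Applying Eq. (3) in each period gives

$$\langle\xi_t\rangle+\langle C(d_0U_k)\rangle/\varepsilon_0\le\lambda+o(1).\tag{S7}$$

In particular, $\langle U_k^p\rangle=O(1)$.

*Step 3: slow variation.* Let $\varphi\in C^2[0,\infty)$ be constant at large arguments. By (S2), the drift of $\varphi(\xi_t)$ has absolute value

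$$O\big(\nu/\varepsilon_0+g+gr_\perp^2/(S+\varepsilon_0)\big),$$

and its quadratic variation has rate $O(g)$. Both have average $O(d_0)$. Let $\omega_k$ be the supremum of $|\varphi(\xi_t)-\varphi(\xi_{kP})|$ over period $k$. Doob's inequality gives $\langle\omega_k\rangle=O(\sqrt{d_0})$. Since $\omega_k$ is bounded, Hölder's inequality also gives $\langle U_k\omega_k\rangle\to0$ when $p>1$.

Choose $k$ uniformly among the $M$ periods. By (S7) and the estimate on $\omega_k$, the pairs $(\xi_{kP},U_k)$ are tight. Pass to a subsequence on which they converge in law to $(\xi,U)$. Truncating the two terms of (S7) and using Eq. (4), we get $\mathbb E\xi\le\liminf\langle\xi_t\rangle$ and $\mathbb E[\xi+U^p]\le\lambda$.

*Step 4: balance of noise and information.* Take $h$ as in Lemma 1, and put $\chi(\xi)=\int_\xi^\infty h$. The bounded process $\int_0^{\xi_t}\chi$ has drift

$$
\chi\Big[\frac N{4\varepsilon_0}+\frac{\Gamma\zeta gr_\perp^2}{2\varepsilon_0}-2\eta\Gamma g\,\xi_t(S+r_\perp^2)\Big]-Ggz^2\xi_t^2h ,
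$$

whose average is $O(\nu^2)$.

The second term in the bracket is nonnegative. The third contributes $O(\varepsilon_0d_0)$, by (S4) and the bounded support of $\chi$. By (S3), replacing $N$ with $4\gamma(\mathbf n)$ changes the average by $o(d_0)$. For small $\nu$, $g=g_b$ on the support of $h$. Dividing by $Gd_0=\bar\gamma/\varepsilon_0$ gives

$$
\big\langle\chi(\xi_t)\,\gamma(\mathbf n(t))/\bar\gamma\big\rangle\le\big\langle\xi_t^2h(\xi_t)\,g_b/d_0\big\rangle+o(1).\tag{S8}
$$

By Step 3, the left side tends to $\mathbb E\chi(\xi)$.

If $p>1$, Step 3 and the uniform integrability of $U_k$ show that the right side tends to $\mathbb E[U\xi^2h(\xi)]$. Lemma 1 then gives $\lambda\ge\Lambda_p$.

If $p=1$, let $h$ increase to $\xi^{-2}$. Then (S8) gives $\mathbb E[1/\xi]\le\liminf\langle U_k\rangle$. Since $C(d)\ge Kd$, Eq. (S7) gives $\lambda\ge\mathbb E[\xi+1/\xi]\ge2$. $\square$

### S4. Upper bound in Theorem 1

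Fix $0<\delta<1$ and take $\psi,w$ from Lemma 2. Put $\alpha=1/(2p)$ and $A=48/(\alpha\delta)$. For $L>1$, define

$$
w_L(\xi)=\begin{cases}0,&\xi<1/L,\\ w(\xi),&1/L\le\xi\le L,\\ A\xi^\alpha,&\xi>L.\end{cases}\tag{S9}
$$

We choose $L$ first, then $J$ with $J/J'\le2$, and finally let $\nu\to0$.

Consider one round, of length $T=JP$, that starts with error probability $x=\varepsilon_0\xi\le1/2$. Uniformly in $x$, the duty cycle is $O(\sqrt{d_0})$. Without noise, the mean of $\ell$ is $x$ outside the windows and at most $x+c$ inside them. Noise changes it by $O(\nu T)$. Hence

$$
\frac1{T\varepsilon_0}\int_0^T\mathbb E\ell\,dt\le\xi+(1+o(1))(J/J')^{p-1}w_L^p+o(1).\tag{S10}
$$

*A Lyapunov function.* On $[0,1]$ define

$$V(x)=\frac{\varepsilon_0^2}{\bar\gamma}\,v(x/\varepsilon_0),\qquad v(0)=0,\qquad v'(\xi)=\psi(\xi)+\delta(1+\xi)^{-\alpha}.$$

This function is increasing and concave, with $V'\le(\Lambda_p+3\delta)\varepsilon_0/\bar\gamma$. We bound $\mathbb EV(x_+)-V(x)$, where $x_+$ is the error probability at the start of the next round.

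Let $\mathbf e(t)$ be the programmed direction, which is a pole inside the windows and $\mathbf n(t)$ outside. Without noise, the state stays diagonal in the basis $\pm\mathbf e(t)$. It acts as a fixed classical bit, equal to 1 (wrong) with probability $x$.

Integrate the informative record over the windows, with the sign of the pole used. After centering and normalization, this gives a variable $Y$. Given the bit, $Y$ is Gaussian with unit variance and mean $0$ or $\sigma$, where

$$\sigma^2=2GTd_0w_L(\xi)\to0\quad\text{uniformly in }x.$$

Let $\hat x(Y)$ be the noiseless posterior error probability. Its odds are those of $x$ multiplied by $e^{\sigma Y-\sigma^2/2}$. If there is no probe, set $\hat x=x$.

Now restore the noise, keeping the same function $\hat x(Y)$. Imagine a projective measurement along $\mathbf n$ at the end of the round, and let $B=1$ denote the wrong outcome and $B=0$ the right one. Then $x_+\le\Pr(B=1\,|\,\text{records})$. Monotonicity of $V$ and its tangent at $\hat x$ give

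$$
\mathbb EV(x_+)-V(x)\le\mathbb EZ,\qquad Z=V(\hat x)-V(x)+V'(\hat x)(B-\hat x).\tag{S11}
$$

Here $|Z|=O(\varepsilon_0/\bar\gamma)$, and $\mathbb EZ$ is linear in the joint law of $(B,Y)$.

Expand that law in its Dyson series in $\nu\mathcal L$. The noiseless evolution contracts the trace norm integrated over records. The terms beyond first order therefore have total variation $O(\nu^2T^2)$ and contribute $o(\varepsilon_0)$ to $\mathbb EZ$. Call the zeroth- and first-order contributions $Z_0$ and $Z_1$.

*Zeroth order.* As a function of the accumulated squared signal-to-noise ratio $s\in[0,\sigma^2]$, the noiseless posterior obeys $d\hat x_s=\hat x_s(1-\hat x_s)\,dW_s$. Thus

$$Z_0=\frac12\int_0^{\sigma^2}\mathbb E\big[\hat x_s^2(1-\hat x_s)^2V''(\hat x_s)\big]ds .$$

The integrand is nonpositive, and $\hat x_s/x\to1$ in probability, uniformly. Also, $\frac12\sigma^2x^2V''(x)=T\varepsilon_0w_L\xi^2v''(\xi)$. Keeping only the event that $\hat x_s/x$ is near 1, we get

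$$
\frac{Z_0}{T\varepsilon_0}\le\begin{cases}0,&\xi<1/L,\\ w\,\xi^2\psi'+o(1),&1/L\le\xi\le L,\\ -(3-o(1))\,\xi,&\xi>L.\end{cases}\tag{S12}
$$

The last line uses $v''\le-\alpha\delta(1+\xi)^{-1-\alpha}$, $(1-x)^2\ge1/4$ and $(1+\xi)^{1+\alpha}\le4\xi^{1+\alpha}$.

*First order.* The noiseless evolution does not mix populations with coherences in the basis $\pm\mathbf e(t)$. Only the population part of a single insertion of $\nu\mathcal L$ therefore affects $(B,Y)$. It replaces a history with no flip by a history with one flip, at rate $\gamma(\pm\mathbf e(t))$. In every such history, $Y$ has unit variance and mean in $[0,\sigma]$, so again $\hat x/x\to1$ in probability.

For all $\xi$, the bound on $|Z|$ gives $|Z_1|\le C_1T\varepsilon_0$, with $C_1$ independent of $L$ and $J$.

For $\xi\le L$, the initial bit is 0 with probability $1-o(1)$. By bounded convergence and uniform continuity of $v'$, a flip from 0 raises the mean of $Z$ by $V'(x)+o(\varepsilon_0/\bar\gamma)$. Since $d\to0$, we also have $\int_0^T\gamma(\mathbf e(t))\,dt=(1+o(1))T\bar\gamma$. Hence

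$$Z_1=T\varepsilon_0\,[v'(\xi)+o(1)]\qquad(\xi\le L).\tag{S13}$$

*Summation.* Define

$$R=\frac1{T\varepsilon_0}\Big[\int_0^T\mathbb E\ell\,dt+\mathbb EV(x_+)-V(x)\Big].$$

Equations (S1) and (S10)–(S13) give, for small $\nu$ and uniformly in each range,

$$
R\le\begin{cases}\Lambda_p+3\delta+1/L+o(1),&\xi<1/L,\\[2pt] \Lambda_p+3\delta+\big[(J/J')^{p-1}-1\big]\sup_{[1/L,L]}w^p+o(1),&1/L\le\xi\le L,\\[2pt] -\xi+(2A)^p\sqrt\xi+C_1+1,&\xi>L.\end{cases}
$$

Choose $L\ge1/\delta$ so large that the last line is negative. Then choose $J$ so large that the term containing $J/J'$ is at most $\delta$. For small $\nu$, we have $R\le\Lambda_p+5\delta$ for every $x$.

Summing over rounds, the terms in $V$ telescope. Since $V$ is bounded at fixed $\nu$, we obtain $\varepsilon\le(\Lambda_p+5\delta)\varepsilon_0$. As $\delta$ is arbitrary, Theorem 1 follows. $\square$

### S5. Proof of Theorem 2

(a) Suppose $\langle\ell\rangle\to0$ along a sequence $\nu\to0$. Fix $s>0$ with $sG<2\Gamma\zeta\langle1-n_z^2\rangle$. Since $\mathbf r-\mathbf n\to0$ in probability and $g$ is constant, (S3) and (S4) give

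$$(1-o(1))\,\frac{4\bar\gamma+2\Gamma\zeta g\langle1-n_z^2\rangle}{s}\le Gg+O(\nu^2).$$

This fails for small $\nu$, whatever the value of $g$.

(b) Suppose $\langle\ell\rangle=o(\sqrt\nu)$ along a sequence. The zeros of $c$ are isolated, so its mean over any interval of length at least $t_{\min}$ exceeds some $c_0>0$. With (S6), this gives

$$c_0D\le\langle gc\rangle+O(\nu^2)\le\langle g_bc\rangle+4\langle\ell\rangle/b+O(\nu^2).$$

Apply (S5) with $\delta=1/2$ and with $s=b$ a sufficiently small constant. The result is $D=O(\langle\ell\rangle+\nu)=o(\sqrt\nu)$.

Now apply (S4) with $s=\sqrt\nu$. Since $S/s\to0$ in probability, (S3) gives $GD\ge(4-o(1))\bar\gamma/\sqrt\nu$. The right side is of order $\sqrt\nu$, a contradiction. $\square$
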